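\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,multicol}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\AW}{\mathsf{AW}[*]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\pos}{pos}
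\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Twin-width of ordered structures of arbitrary arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e, and Toru\'nczyk proved a dichotomy for hereditary classes of ordered binary structures. We prove it for every finite relational signature.
First, a hereditary class of ordered structures of arity at most $r$ has either $2^{O(n)}$ members of size $n$, or at least $\sum_k\binom{n-(r-2)k}{2k}k!$ members of size $n$ for every $n$. This bound is attained for every $r\ge2$.
Second, the classes of the first kind are exactly the monadically dependent ones, and exactly those that can be interpreted in binary structures of bounded twin-width.
Third, first-order model checking is fixed-parameter tractable on these classes and $\AW$-hard on all the others.
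The extremal examples also refute a conjecture of Balogh, Bollob\'as, and Morris on ordered hypergraphs, and show that the gap in growth disappears when the arity is unbounded.
\end{abstract}

\section{Introduction}

Given a hereditary class of finite structures, one may ask how many members of each size it has, whether first-order logic can encode all graphs in it, and how hard it is to evaluate first-order sentences on it. Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e, and Toru\'nczyk~\cite{tww4} showed that for ordered graphs, all three questions are governed by twin-width~\cite{tww1}. Their theorem covers all totally ordered structures whose relations have arity at most two.

The restriction on the arity is built into their approach, which goes through adjacency matrices. It leaves out ordered hypergraphs, and also such simple structures as the leaves of a plane rooted tree with the relation ``some subtree contains $x$ and $y$ but not $z$''. Passing to incidence graphs does not help. Already for the relation $x<y<z$, this produces a class in which all graphs can be encoded. In this paper we remove the restriction.

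\paragraph{Main result.}
Fix a finite relational signature $\Sigma$ that contains the symbol $<$ and whose arities are at most $r$, where $r\ge2$. An \emph{ordered structure} is a finite $\Sigma$-structure in which $<$ is a total order. The \emph{growth} of a class counts its $n$-element members up to isomorphism.

We extend three notions to this setting; the definitions are in Section~\ref{sec:prelim}. An ordered structure has small \emph{twin-width} if its elements can be merged into larger and larger intervals, keeping a graph of bounded degree on the intervals, so that the tuples from any $r$ intervals have few types over the non-adjacent intervals. It has large \emph{grid rank} if there are two partitions into many intervals such that each interval of the first is linked to each interval of the second, by a higher-dimensional analogue of a large identity or triangular matrix. A \emph{pattern} is a uniform way of encoding all permutations with at most $r$ elements per point. There are finitely many patterns over $\Sigma$. Finally, set
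\[
\beta_r(n)=\sum_{k=0}^{\lfloor n/r\rfloor}\binom{n-(r-2)k}{2k}\,k!.
\]
We have $\lfloor n/r\rfloor!\le\beta_r(n)\le2^n\lfloor n/r\rfloor!$, so $\beta_r(n)=n^{n/r+o(n)}$.

\begin{theorem}\label{thm:main}
Every hereditary class $\CC$ of ordered structures of arity at most $r$ has all the properties in one of the following two columns.
\begin{multicols}{2}
\begin{enumerate}[label=(\roman*)]
\item bounded twin-width
\item bounded grid rank
\item growth $2^{O(n)}$
\item it does not transduce all graphs
\item first-order model checking is fixed-parameter tractable
\end{enumerate}
\columnbreak
\begin{enumerate}[label=(\roman*')]
\item unbounded twin-width
\item it contains a pattern
\item growth at least $\beta_r(n)$ for all $n$
\item it interprets all graphs
\item first-order model checking is\\ $\AW$-hard
\end{enumerate}
\end{multicols}
\noindent For every $r\ge2$, some hereditary class of ordered $r$-uniform hypergraphs has growth exactly $\beta_r(n)$.
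\end{theorem}

The case $r=2$, where $\beta_2(n)=\sum_k\binom n{2k}k!$, is the dichotomy of~\cite{tww4}. In that case (i) and (ii) are equivalent to the conditions of the same name in~\cite{tww4}, since all of them are equivalent to (iv). That paper also lists the 25 minimal obstructions for ordered graphs. Our family of patterns is finite and explicitly defined, but we do not determine its minimal members.

The left column rests on the following result, which approximates twin-width and reduces every arity to arity two.

\begin{theorem}\label{thm:algo}
There are a computable function $g$, a first-order interpretation $\mathsf I$, and an algorithm, all depending only on $\Sigma$, with the following property. Given an $n$-element ordered structure $\A$ of twin-width $d$, the algorithm computes in time $g(d)\,n^{O(r)}$
\begin{itemize}
\item a witness that $\A$ has twin-width at most $g(d)$, and
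\item a binary structure $\B$ with at most $g(d)\,n$ elements such that $\mathsf I(\B)\cong\A$, together with a contraction sequence of $\B$ of width at most $g(d)$.
\end{itemize}
\end{theorem}

Our function $g$ comes from Ramsey's theorem, so for $r=2$ it is weaker than the bound $2^{O(d^4)}$ of~\cite{tww4}. We next compare these theorems with earlier work.

\paragraph{Growth of ordered hypergraphs.}
The jump from exponential to factorial growth was first established for permutation classes, by Marcus and Tardos~\cite{MT}. Balogh, Bollob\'as, and Morris~\cite{BBM}, and independently Klazar and Marcus~\cite{KM}, proved it for classes of ordered hypergraphs that are also closed under deleting and shrinking edges. For hereditary classes of ordered uniform hypergraphs, Han\v cl and Klazar~\cite{HK} found the jump from constant to linear growth, and in the $3$-uniform case the jump from polynomial to exponential growth. Theorem~\ref{thm:main} gives the exact jump above exponential growth, in every uniformity.

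Conjecture~2 of~\cite{BBM}, which predicts the bound $\beta_2$ for ordered graphs, was proved in~\cite{tww4}. Conjecture~1 of~\cite{BBM} predicts the same bound for classes of ordered hypergraphs closed under taking traces. We show in Section~\ref{sec:optimal} that this is false, and that such classes can have growth arbitrarily close to exponential without having growth $2^{O(n)}$.

\paragraph{Monadic dependence.}
A class is \emph{monadically dependent}, or monadically NIP, if it does not transduce all graphs~\cite{BS}. Braunfeld and Laskowski~\cite{BL2} proved that a hereditary class of relational structures which is not monadically dependent has the independence property, and has growth $\Omega(\lfloor n/k\rfloor!)$ for some $k$ depending on the class. Their result needs no order, and is the closest predecessor of (iii') and (iv') in higher arity. The converse, that monadic dependence forces growth $2^{O(n)}$, fails without an order, as subcubic graphs show. Theorem~\ref{thm:main} proves it for ordered structures. In particular, the equivalence between monadic NIP and growth $2^{O(n)}$ that is conjectured for homogeneous structures in~\cite[Conjecture~1]{BL1} holds for those that are ordered and have a finite relational signature. We also obtain a structural description.

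\begin{corollary}\label{cor:binary}
A class of ordered structures is monadically dependent if and only if some class of binary structures of bounded twin-width interprets it.
\end{corollary}

\paragraph{Model checking.}
It is conjectured that first-order model checking is fixed-parameter tractable on a hereditary class of relational structures exactly when the class is monadically dependent; see~\cite{tww4,PT}. For graphs this is now a theorem of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT24,DMT26}, whose algorithm extends to binary structures. It relies on decompositions from~\cite{DMPT}, where the extension to relational structures is left open. Theorem~\ref{thm:main} confirms the conjecture for ordered structures of every arity, assuming $\mathsf{FPT}\ne\AW$.

\section{Roadmap}

The proof of Theorem~\ref{thm:main} distinguishes two cases according to whether the grid rank is bounded.

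\paragraph{Proof outline.}
The first task is to say when a relation of high arity connects \emph{two} intervals. Fixing all arguments but two loses too much: in a $3$-uniform matching, this leaves at most one edge. We consider instead large subtensors in which an entry depends only on the order type of its indices. The coordinates of such a subtensor fall canonically into groups that do not interact, and two intervals are linked if they carry coordinates from the same group. Large rank between two unions of intervals is then always caused by a link between two of these intervals.

When the grid rank is bounded, we merge intervals greedily, as in~\cite{GM,tww4}, and a constant fraction of them at a time, as in~\cite{tww2}. Geneson's strengthening~\cite{Geneson} of the Marcus--Tardos theorem ensures that we never get stuck. We then record how the local types of tuples evolve during the merging. These types form a forest with few extra edges, and this is the binary structure of Theorem~\ref{thm:algo}. For binary relations, local types along contraction sequences were studied in~\cite{GPPT}, and tree-like encodings in~\cite{perm}.

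When the grid rank is unbounded, we make a grid of links indiscernible, much as Braunfeld and Laskowski~\cite{BL2} do with their coding configurations. From it we read off a pattern. The useful feature of a pattern is that each point of the encoded permutation carries a switch. In a suitably minimal pattern, a switch influences only those small sets that contain \emph{all} the elements representing its point. This lets us ignore the rest of the structure, over which we have no control. A formula detects the switches by looking for long alternations, and a triangular matrix counts the structures. The counting argument is in the spirit of the reverse Sauer inequality of Bollob\'as and Radcliffe~\cite{BR}.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions and the results we quote. Section~\ref{sec:equiv} relates twin-width to grid rank, and Section~\ref{sec:binary} proves Theorem~\ref{thm:algo}. Section~\ref{sec:extract} extracts a pattern from large rank divisions. Section~\ref{sec:wild} derives the consequences of containing a pattern, proves Theorem~\ref{thm:main}, and shows that it is optimal.

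\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\bar a|_I$ for the subtuple of $\bar a$ indexed by $I$. The \emph{order type} of a tuple from a totally ordered set records which of $<$, $=$, $>$ holds between any two entries. Intervals and structures are non-empty. All constants and functions may depend on $\Sigma$.

\subsection{Structures and interpretations}

The domain of an ordered structure $\A$ is denoted by $V$, and $\A[Z]$ is the substructure induced on $Z\subseteq V$. A class is \emph{hereditary} if it is closed under isomorphism and induced substructures. We write $\CC_n$ for the set of members of $\CC$ whose domain is $[n]$ with the usual order, so that the growth of $\CC$ is $|\CC_n|$. The \emph{atomic type} of a tuple is the set of atomic formulas, including equalities, that it satisfies. A structure is \emph{binary} if its relations have arity at most two.

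An \emph{interpretation} $\mathsf I$ is given by first-order formulas without parameters. One of them defines a subset of the domain of a structure $\A$, and the others define relations on this subset. The result is $\mathsf I(\A)$. A class $\CC$ \emph{interprets} $\DD$ if for some $\mathsf I$, every member of $\DD$ is isomorphic to $\mathsf I(\A)$ for some $\A\in\CC$. It does so \emph{efficiently} if such an $\A$ can be computed in polynomial time from the member of $\DD$. A class $\CC$ \emph{transduces} $\DD$ if the class of all expansions of its members by some fixed number of unary relations interprets $\DD$. These three relations between classes are transitive.

An \emph{ordered matching} is an ordered graph on $a_1<\dots<a_k<b_1<\dots<b_k$ whose edges form a perfect matching between the $a_i$ and the $b_j$.

\begin{lemma}[\cite{tww4}, using~\cite{DFT}]\label{lem:matchings}
A class that efficiently interprets all ordered matchings also efficiently interprets all graphs, and first-order model checking is $\AW$-hard on it.
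\end{lemma}

\subsection{Twin-width}

We first recall the usual notion, for a binary structure without a distinguished order. Disjoint sets $X,Y$ are \emph{homogeneous} if every binary relation is constant on $X\times Y$ and on $Y\times X$. A partition has \emph{width} at most $w$ if each part is homogeneous to all but at most $w$ of the other parts. A \emph{contraction sequence} leads from the partition into singletons to the partition with one part by merging two parts at a time. Its width is the largest width of its partitions, and the twin-width is the least width of a contraction sequence.

\begin{theorem}\label{thm:known}
Let $\DD$ be a class of binary structures of bounded twin-width over a finite signature.
\begin{enumerate}[label=(\alph*)]
\item $\DD$ does not transduce all graphs~\cite{tww1}.
\item $\DD$ has $2^{O(n)}$ non-isomorphic members with $n$ elements~\cite{perm}.
\item Given $\B\in\DD$ with $n$ elements, a contraction sequence of width $w$, and a first-order sentence $\varphi$, one can decide whether $\B\models\varphi$ in time $g(w,\varphi)\,n^{O(1)}$, with $g$ computable~\cite{tww1}.
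\end{enumerate}
\end{theorem}

Now let $\A$ be an ordered structure. For $Y\subseteq V$ and tuples $\bar a,\bar b$ of equal length, write $\bar a\equiv_Y\bar b$ if they satisfy the same atomic formulas with parameters from $Y$. For disjoint $X,Y\subseteq V$, the \emph{rank} $\rk(X,Y)$ is the number of classes of $\equiv_Y$ on $X^r$. By repeating an entry, it also bounds the number of classes on $X^m$ for $m\le r$.

\begin{definition}\label{def:decomposition}
A \emph{$d$-decomposition} of $\A$ is a sequence $(\PP_0,G_0),\dots,(\PP_\lambda,G_\lambda)$, where $\PP_i$ is a partition of $V$ into intervals and $G_i$ is a graph on $\PP_i$ of maximum degree at most $d$, such that the following hold.
\begin{enumerate}[label=(D\arabic*)]
\item $\PP_0$ consists of singletons, $\PP_\lambda=\{V\}$, and each part of $\PP_{i+1}$ is the union of one or two parts of $\PP_i$.
\item Parts adjacent in $G_i$ are contained in parts that are equal or adjacent in $G_{i+1}$.
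\item For $\XX\subseteq\PP_i$, let $\Far_i(\XX)$ be the union of the parts that are not in $\XX$ and have no neighbor in $\XX$. If $|\XX|\le r$, then $\rk(\bigcup\XX,\Far_i(\XX))\le d$.
\end{enumerate}
Its \emph{size} is $\sum_i|\PP_i|$. The \emph{twin-width} of $\A$ is the least $d$ for which a $d$-decomposition exists.
\end{definition}

\subsection{Links and rank divisions}

A function $f\colon\mathbb Q^m\to\{0,1\}$ is \emph{invariant} if $f(\bar t)$ depends only on the order type of $\bar t$. A set $I\subseteq[m]$ \emph{splits} $f$ if $f(\bar t)$ depends only on the order types of $\bar t|_I$ and of $\bar t|_{[m]\setminus I}$. Distinct coordinates $a,b\in[m]$ are \emph{tied} if no set that splits $f$ contains exactly one of them. For example, if $f$ expresses $t_1=t_2=t_3$, then any two coordinates are tied. If it expresses $t_1=t_2\wedge t_3<t_4$, the tied pairs are $\{1,2\}$ and $\{3,4\}$.

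\begin{definition}\label{def:link}
Let $k\ge r$. A \emph{$k$-box} in $\A$ consists of a symbol $R\in\Sigma$ of some arity $m$, an invariant function $f\colon\mathbb Q^m\to\{0,1\}$, and maps $u_1,\dots,u_m\colon[k]\to V$ such that
\[
\A\models R(u_1(t_1),\dots,u_m(t_m))\iff f(\bar t)=1\qquad\text{for all }\bar t\in[k]^m.
\]
Sets $A,B\subseteq V$ are \emph{$k$-linked} if some $k$-box has tied coordinates $a,b$ such that $u_a$ maps into $A$ and $u_b$ maps into $B$. A \emph{rank-$k$ division} is a pair of partitions of $V$, each into $k$ intervals, such that every part of the first is $k$-linked to every part of the second. A class has \emph{bounded grid rank} if for some $k\ge r$, none of its members has a rank-$k$ division.
\end{definition}

For $m=2$, a box with tied coordinates is an identity matrix, the complement of one, or a triangular matrix. Being linked is symmetric and is preserved when the sets are enlarged. Restricting all maps of a box to a common set of at least $r$ indices gives a box with the same $f$.

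A singleton is not linked to any set. Indeed, if $u_a$ is constant, then on $[k]^m$ we may replace $t_a$ by $t_b$ without changing $f$. Since $[k]^m$ realizes all order types, $\{a\}$ splits $f$.

\subsection{Patterns}

A \emph{marked permutation} is a finite non-empty set $P$ of \emph{points} with two total orders $<_1,<_2$ and a \emph{mark} $\eps(p)\in\{0,1\}$ on each point. Embeddings preserve both orders and the marks. To \emph{switch} a point is to change its mark.

\begin{definition}\label{def:pattern}
A \emph{pattern} $F$ has a set $C$ of \emph{constants} and a set $S=S_1\uplus S_2$ of \emph{strands}, with $S_1,S_2\ne\emptyset$ and $|C|+|S|\le r$. It assigns to every marked permutation $P$ an ordered structure $F(P)$ with domain $C\uplus(S\times P)$. Say that $p\in P$ \emph{affects} a subset $Z$ of this domain if switching $p$ changes some relation on $Z$. We require the following.
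\begin{enumerate}[label=(P\arabic*)]
\item For every embedding $\iota\colon P\to Q$, the map that fixes $C$ and sends $(h,p)$ to $(h,\iota(p))$ is an embedding $F(P)\to F(Q)$.
\item For $h\in S_i$, the map $p\mapsto(h,p)$ from $(P,<_i)$ to $F(P)$ is increasing for all $P$, or decreasing for all $P$.
\item If $p$ affects $Z$, then $Z$ meets both $S_1\times\{p\}$ and $S_2\times\{p\}$.
\item Every point $p$ affects $C\cup(S\times\{p\})$.
\end{enumerate}
A class \emph{contains} $F$ if it contains $F(P)$ for every $P$.
\end{definition}

By (P1), a pattern is determined by its values on marked permutations with at most $r$ points. So there are finitely many patterns up to renaming, and $F(P)$ can be computed from $P$ in polynomial time.

For an example, take $C=\emptyset$, $|S_1|=r-1$, and $|S_2|=1$. List the sets $S_1\times\{p\}$ along $<_1$, followed by the sets $S_2\times\{p\}$ along $<_2$, and make $S\times\{p\}$ a hyperedge when $p$ is marked $1$.

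\subsection{Extremal and Ramsey theory}

Geneson~\cite{Geneson} proved that if $M$ is obtained from a permutation matrix by doubling each column, then an $m\times m$ zero-one matrix avoiding $M$ has $O(m)$ ones, with an explicit constant. Here avoiding $M$ means that no submatrix has a one wherever $M$ does. Applying this to a $k^2\times k^2$ permutation matrix with a one in each of its $k^2$ square blocks of side $k$ gives the following.

\begin{theorem}[\cite{Geneson}]\label{thm:geneson}
For every $k$ there is a computable integer $c_k\ge1$ with the following property. If an $m\times m$ zero-one matrix has more than $c_km$ ones, then its rows and its columns can be partitioned into $k$ intervals each, so that each of the $k^2$ zones has two ones in a common row.
\end{theorem}

We use two standard Ramsey statements, both with computable bounds. The first is the product Ramsey theorem~\cite[Section~5.1]{GRS}, applied once for each combination of order types. The second is folklore; see~\cite[Section~6]{tww4}.

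\begin{theorem}\label{thm:ramsey}
For all $\ell,m,N,q$ there is $K$ such that for every $q$-coloring of $([K]^m)^\ell$ there are $N$-element sets $H_1,\dots,H_\ell\subseteq[K]$ for which the color of $(\bar t_1,\dots,\bar t_\ell)\in H_1^m\times\dots\times H_\ell^m$ depends only on the order types of $\bar t_1,\dots,\bar t_\ell$.
\end{theorem}

\begin{theorem}\label{thm:ladder}
For every $N$, a zero-one matrix with sufficiently many distinct rows has rows $x_1,\dots,x_N$ and columns $y_1,\dots,y_N$, listed in some order, such that the entry at $(x_t,y_{t'})$ is a non-constant function of the order type of $(t,t')$.
\end{theorem}

\section{Effective equivalence of bounded twin-width and bounded grid rank}\label{sec:equiv}

We begin by checking that a large rank division certifies large twin-width.

\begin{lemma}\label{lem:certificate}
There is a computable function $\kappa$ such that an ordered structure with a $d$-decomposition has no rank-$\kappa(d)$ division.
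\end{lemma}

\begin{proof}
Suppose that $(\mathcal A,\mathcal B)$ is a rank-$k$ division, with $k$ large in terms of $d$. Let $i$ be least such that some part $X\in\PP_i$ contains a part of $\mathcal A$ or of $\mathcal B$. By symmetry, say that $X$ contains $A\in\mathcal A$. Since $A$ is not a singleton, $i>0$. Each part of $\PP_{i-1}$ meets at most two parts of $\mathcal B$, so each part of $\PP_i$ meets at most four. Let $\mathcal N$ be the set of parts at distance at most $r$ from $X$ in $G_i$. As $|\mathcal N|\le(d+1)^r$, some $B\in\mathcal B$ is disjoint from $\bigcup\mathcal N$.

Take a box that links $A$ to $B$ through tied coordinates $a,b$. After restricting it to a large set of indices, each $u_h$ either maps into a single part in $\mathcal N$ or avoids $\bigcup\mathcal N$. At most $r$ parts are used in this way. Let $\mathcal X$ be the component of $X$ in the subgraph of $G_i$ that they induce, and let $I$ be the set of $h$ such that $u_h$ maps into $\bigcup\XX$. Then $a\in I$ and $b\notin I$. All neighbors of $\XX$ belong to $\mathcal N$, so $u_h$ maps into $Y=\Far_i(\XX)$ for every $h\notin I$.

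Color each tuple of indices $(t_h)_{h\in I}$ by the $\equiv_Y$-class of $(u_h(t_h))_{h\in I}$. There are at most $d$ colors. By Theorem~\ref{thm:ramsey}, there is a set $H$ of $2r$ indices on which the color depends only on the order type. So on $H^m$, the value $f(\bar t)$ does not change when $\bar t|_I$ is replaced by a tuple of the same order type. Any order type of $m$-tuples is realized in the lower half of $H$, and we can then move the coordinates in $I$ to the upper half. The resulting order type depends only on those of $\bar t|_I$ and $\bar t|_{[m]\setminus I}$. Hence $I$ splits $f$, although $a$ and $b$ are tied.
\end{proof}

For the converse, we need to trace large rank back to a single pair of coordinates.

\begin{lemma}\label{lem:split}
If $I$ does not split an invariant function $f$, then some $a\in I$ is tied to some $b\notin I$.
\end{lemma}

\begin{proof}
The family of sets that split $f$ contains $\emptyset$ and is closed under complement. We show that it is closed under intersection. Let $J,J'$ split $f$, and let $K=J\cap J'$. Let $\bar t,\bar t'$ have the same order type on $K$ and the same order type outside $K$. After applying an increasing bijection of $\mathbb Q$ to $\bar t'$, we may assume that they are equal outside $K$. In both tuples, add the same large number to all coordinates in $J'$. This does not change their values under $f$, since $J'$ splits $f$. The new tuples are equal outside $J$. They also have the same order type on $J$, because the coordinates in $K$ now exceed those in $J\setminus K$. As $J$ splits $f$, we get $f(\bar t)=f(\bar t')$.

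Thus the splitting sets form a Boolean algebra. If no $a\in I$ is tied to any $b\notin I$, choose for each such pair a splitting set $I_{ab}$ containing $a$ but not $b$. Then $I=\bigcup_{a\in I}\bigcap_{b\notin I}I_{ab}$ splits $f$.
\end{proof}

\begin{lemma}\label{lem:rank}
There is a computable function $D$ with the following property. Let $k\ge r$, and let $X,Y\subseteq V$ be disjoint sets, each partitioned into at most $q$ pieces. If $\rk(X,Y)>D(k,q)$, then some piece of $X$ is $k$-linked to some piece of $Y$. Such pieces can be found in time $g(k,q)\,|V|^{O(r)}$, with $g$ computable.
\end{lemma}

\begin{proof}
For $R\in\Sigma$ of arity $m$ and $I\subseteq[m]$, view $R$ as a zero-one matrix $M_{R,I}$ with rows indexed by $X^I$ and columns by $Y^{[m]\setminus I}$. The $\equiv_Y$-class of $\bar a\in X^r$ is determined by the equalities among its entries, and by the boundedly many row vectors of these matrices that are indexed by tuples of entries of $\bar a$. So if the rank is large, some $M_{R,I}$ has many distinct rows.

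Apply Theorem~\ref{thm:ladder} to get rows $\bar x_t$ and columns $\bar y_t$ for $t\in[N]$, with $N$ large. Let $u_h(t)$ be the entry with index $h$ of $\bar x_t$ if $h\in I$, and of $\bar y_t$ otherwise. By the pigeonhole principle and Theorem~\ref{thm:ramsey}, we can keep $k$ indices on which each $u_h$ maps into one piece and the maps $u_h$ form a box, with some function $f$. Consider the tuples equal to $t$ on $I$ and to $t'$ elsewhere. On them, $f$ is a non-constant function of $(t,t')$, so $I$ does not split $f$. Lemma~\ref{lem:split} gives the required link.

To find it, compute the matrices, keep the bounded number of distinct rows needed above and one distinguishing column for each pair of them, and search this submatrix exhaustively.
\end{proof}

\begin{theorem}\label{thm:decompose}
There are a computable function $g$ and an algorithm that takes an $n$-element ordered structure $\A$ and $k\ge r$, runs in time $g(k)\,n^{O(r)}$, and either correctly reports that $\A$ has a rank-$k$ division, or outputs a $g(k)$-decomposition of $\A$ of size at most $6n$.
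\end{theorem}

\begin{proof}
Let $c=c_k$ be as in Theorem~\ref{thm:geneson}. The algorithm maintains a symmetric set $\LL$ of pairs of $k$-linked intervals, initially empty. From $\LL$ it builds a candidate decomposition. If the candidate fails, it finds a new pair to add to $\LL$ and starts again.

Let $\PP$ be a partition of $V$ into intervals and let $A\in\PP$. Call an interval $J$ a \emph{target} of $A$ if $(I,J)\in\LL$ for some $I\subseteq A$. Let $\cost(A,\PP)$ be the least number of parts of $\PP$ whose union meets every target of $A$.

\begin{claim}\label{cl:cost}
If $\sum_{A\in\PP}\cost(A,\PP)>c\,|\PP|$, then $\A$ has a rank-$k$ division.
\end{claim}

\begin{proof}[Proof of the claim]
The parts that meet a target $J$ form an interval $\hat J$ of $\PP$. For a family of intervals, the least size of a hitting set equals the largest size of a disjoint subfamily, and both are found greedily. So $A$ has $\cost(A,\PP)$ targets $J$ for which the sets $\hat J$ are pairwise disjoint. In a $\PP\times\PP$ matrix, put a one in row $A$ at the last part of each of these sets $\hat J$. Apply Theorem~\ref{thm:geneson}. If a zone has two ones in row $A$, then the set $\hat J$ ending at the second begins after the first, so $J$ lies within the columns of the zone. Hence the two intervals of $V$ that define any zone are $k$-linked.
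\end{proof}

\emph{The partitions.} We construct $\PP_0,\PP_1,\dots$ so that $\cost(A,\PP_i)\le8c$ for all $A\in\PP_i$. This holds for $\PP_0$, since singletons have no targets. Suppose that $\PP_i$ has $m\ge2$ parts. Group them into $p=\lfloor m/2\rfloor$ pairs of consecutive parts, with at most one part left over, and let $\QQ$ be obtained by merging every pair. If the hypothesis of Claim~\ref{cl:cost} holds for $\QQ$, report a rank-$k$ division and stop. Otherwise the total cost in $\QQ$ is at most $2cp$, so at least $p/2\ge m/6$ of the merged pairs have cost at most $4c$ in $\QQ$. Merge only these pairs to obtain $\PP_{i+1}$.

The new parts have cost at most $8c$ in $\PP_{i+1}$, since each part of $\QQ$ consists of at most two parts of $\PP_{i+1}$. The costs of the other parts do not increase. As $|\PP_{i+1}|\le\frac56|\PP_i|$, we reach $\{V\}$ with $\sum_i|\PP_i|\le6n$.

\emph{The graphs.} Join distinct $A,B\in\PP_i$ in $G_i$ if $B$ contains a target of $A$. This relation is symmetric because $\LL$ is, and (D2) holds. For $A\in\PP_i$, fix a set $\mathcal H_A$ of at most $8c$ parts whose union meets all targets of $A$. It contains every neighbor of $A$, so $G_i$ has maximum degree at most $8c$.

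\emph{The ranks.} Let $q=2r(8c+1)+1$ and $d=\max(8c,D(k,q))$. Test (D3) directly, and output the decomposition if it holds. Otherwise it fails for some $\XX\subseteq\PP_i$. Let $\mathcal H=\XX\cup\bigcup_{A\in\XX}\mathcal H_A$. Partition $\Far_i(\XX)$ into the members of $\mathcal H$ that it contains and the maximal intervals of $V\setminus\bigcup\mathcal H$. This gives at most $q$ pieces, all of them intervals. By Lemma~\ref{lem:rank}, we find $A\in\XX$ and a piece $J$ that are $k$-linked.

This piece is not a target of $A$. Indeed, a piece of the first kind is not adjacent to $A$, and a piece of the second kind avoids $\bigcup\mathcal H_A$. So $(A,J)\notin\LL$. Add $(A,J)$ and $(J,A)$ to $\LL$ and start again. There are at most $n^4$ rounds, each taking time $n^{O(r)}$ times a computable function of $k$.
\end{proof}

\section{From decompositions to binary structures}\label{sec:binary}

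In this section we encode a structure with a decomposition by a binary structure.

\begin{theorem}\label{thm:encode}
There are a computable function $g$ and an interpretation $\mathsf I$ with the following property. Given an ordered structure $\A$ and a $d$-decomposition of size $\sigma$, one can compute in time $g(d)\,\sigma^{O(r)}$ a binary structure $\B$ with at most $g(d)\,\sigma$ elements such that $\mathsf I(\B)\cong\A$, and a contraction sequence of $\B$ of width at most $g(d)$.
\end{theorem}

\begin{proof}
In this proof, tuples have length between $1$ and $r$, and \emph{bounded} means bounded by a computable function of $d$.

\emph{Local types.} Let $\bar a\in V^m$. Join $j,j'\in[m]$ if $a_j$ and $a_{j'}$ lie in equal or adjacent parts of $G_i$. The components of this graph are the \emph{$i$-components} of $\bar a$, and $\bar a$ is \emph{$i$-connected} if there is only one. Write $\Far_i(\bar a)=\Far_i(\XX)$, where $\XX$ is the set of parts of $\PP_i$ containing entries of $\bar a$. Write $\bar a\sim_i\bar b$ if $a_j$ and $b_j$ lie in the same part of $\PP_i$ for every $j$, and $\bar a\equiv_{\Far_i(\bar a)}\bar b$. This is an equivalence relation, and equivalent tuples have the same atomic type.

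By (D2), $i$-connected tuples are $(i+1)$-connected and $\Far_{i+1}(\bar a)\subseteq\Far_i(\bar a)$. In particular, $\sim_i$ refines $\sim_{i+1}$. Moreover,
\begin{equation}\label{eq:compose}
\text{if $\bar a|_K\sim_i\bar b|_K$ for every $i$-component $K$ of $\bar a$, then $\bar a\sim_i\bar b$.}
\end{equation}
To see this, take an atomic formula with parameters in $\Far_i(\bar a)$, and turn $\bar a$ into $\bar b$ one component at a time. While the component $K$ is replaced, the parameters and all other entries lie in $\Far_i(\bar a|_K)$. So the truth value never changes.

\emph{The structure $\B$.} A \emph{node of level $i$} is a $\sim_i$-class of $i$-connected tuples. Nodes of different levels are regarded as distinct. For $i<\lambda$, the \emph{parent} of a node of level $i$ is the node of level $i+1$ that contains it. We identify $a\in V$ with the node $\{(a)\}$ of level $0$.

A \emph{rule} consists of a node $v$ of $m$-tuples, called its \emph{head}, a partition $\pi$ of $[m]$ into at least two sets, and for each $K\in\pi$ a node $v_K$ of $|K|$-tuples, called an \emph{input}. If $v$ has level $i$, we require that every input has level $i$ or $i-1$, and that every tuple $\bar a$ with $\bar a|_K\in v_K$ for all $K\in\pi$ belongs to $v$. The parent of a rule is its head.

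The elements of $\B$ are the nodes and the rules. They form a forest, and we write $x\preceq y$ if $x$ is a descendant of $y$ or $x=y$. The binary relations of $\B$ are $\preceq$ and, for each $K\subseteq[r]$, a relation leading from a rule to its input $v_K$. Unary relations mark the set $V$, the rules with a given partition $\pi$, and, for each $R\in\Sigma$, the nodes whose tuples belong to $R$. This signature does not depend on $d$.

\emph{The interpretation.} For a node $v$ of $1$-tuples, $(a)\in v$ if and only if $a\preceq v$. For a node $v$ of $m$-tuples with $m\ge2$, we claim that
\begin{equation}\label{eq:member}
\bar a\in v\iff\text{some rule $\rho\preceq v$ has $\bar a|_K\in v_K$ for each of its inputs $v_K$.}
\end{equation}
If such a rule exists, then $\bar a$ belongs to its head, which is contained in $v$. Conversely, let $\bar a\in v$, let $i$ be least such that $\bar a$ is $i$-connected, and let $v'\preceq v$ be the node of level $i$ containing $\bar a$. If $i=0$, there is a rule with head $v'$ and inputs $a_1,\dots,a_m$. If $i>0$, take as $\pi$ the set of $(i-1)$-components of $\bar a$, and as $v_K$ the node of level $i-1$ containing $\bar a|_K$. By~\eqref{eq:compose}, this is a rule with head $v'$.

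By induction on $m$, \eqref{eq:member} gives a first-order formula that expresses $\bar a\in v$ in $\B$. Every tuple belongs to a node of level $\lambda$. So $\A\models R(\bar a)$ if and only if $\bar a$ belongs to a node marked by $R$. This applies to all symbols, including $<$, and defines $\mathsf I$.

\emph{The size.} The \emph{location} of a node of level $i$ is the part of $\PP_i$ that contains the first entries of its tuples. A rule has the level and location of its head. The entries of an $i$-connected tuple lie in parts at distance less than $r$ from each other in $G_i$. Together with (D3), this shows that boundedly many nodes have a given level and location. It also shows the following, since any choice of tuples from the inputs of a rule combines into a tuple of its head.
\begin{itemize}
\item[$(*)$] If a rule has level $j$ and location $A$, then the location of each of its inputs is contained in a part of $\PP_j$ at distance less than $r$ from $A$ in $G_j$.
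\end{itemize}
By $(*)$ and (D1), each node is the head of boundedly many rules and an input of boundedly many rules. This gives the bound on the size of $\B$. Exhaustive search constructs $\B$ in the stated time.

\emph{The contraction sequence.} For a node $v$, let ${\downarrow}v=\{x:x\preceq v\}$. For $0\le i\le\lambda$, let $\QQ_i$ be the partition of $\B$ into the sets ${\downarrow}v$ for nodes $v$ of level $i$, and the singletons of level greater than $i$. Let $\QQ_{-1}$ consist of singletons and let $\QQ_{\lambda+1}$ have one part. Every node has boundedly many children, and there are boundedly many roots. So each part of $\QQ_i$ is the union of at most $b$ parts of $\QQ_{i-1}$, for some bounded $b$.

We check that the width of $\QQ_i$ is at most some bounded $\Delta$. The relation $\preceq$ is constant between any two distinct parts. Indeed, distinct sets ${\downarrow}v$ are incomparable, and an element of level greater than $i$ is above all or none of ${\downarrow}v$, and below none of it. It remains to count the parts joined to a given part by an edge between a rule and one of its inputs. For a singleton part, this number is bounded. Consider such an edge with an end in ${\downarrow}v$, and let $j$ be the level of its rule. If $j>i$, that end is $v$ itself, so there are boundedly many such edges. If $j\le i$, then by $(*)$ and (D2) the other end lies in a part ${\downarrow}v'$ such that the locations of $v$ and $v'$ are at distance less than $r$ in $G_i$. There are boundedly many such $v'$.

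Finally, pass from $\QQ_{i-1}$ to $\QQ_i$ by merging two parts at a time in any order. Subsets of homogeneous sets are homogeneous, so every intermediate partition has width at most $b(\Delta+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Run the algorithm of Theorem~\ref{thm:decompose} for $k=r,r+1,\dots$ until it outputs a decomposition. By Lemma~\ref{lem:certificate}, this happens for some $k\le\kappa(d)$. Then apply Theorem~\ref{thm:encode}, with $\sigma\le6n$.
\end{proof}

\section{Large rank divisions imply patterns}\label{sec:extract}

We turn to the other side of the dichotomy.

\begin{theorem}\label{thm:pattern}
Every hereditary class $\CC$ of ordered structures with unbounded grid rank contains a pattern.
\end{theorem}

The first step is to make the boxes of a rank division uniform.

\begin{lemma}\label{lem:array}
Let $\CC$ be as in Theorem~\ref{thm:pattern}. There are an infinite, totally ordered $\Sigma$-structure $\mathbf M$ whose finite substructures lie in $\CC$, a symbol $R\in\Sigma$ of some arity $m$, an invariant function $f$ with tied coordinates $a,b$, and maps $u_1,\dots,u_m\colon\mathbb Q^3\to\mathbf M$ such that:
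\begin{enumerate}[label=(\alph*)]
\item $R(u_1(i,j,t_1),\dots,u_m(i,j,t_m))$ holds if and only if $f(\bar t)=1$;
\item $u_a(i,j,t)<u_a(i',j',t')$ whenever $i<i'$, and $u_b(i,j,t)<u_b(i',j',t')$ whenever $j<j'$;
\item for $\ell\le r$, the atomic type of $(u_{h_1}(i_1,j_1,t_1),\dots,u_{h_\ell}(i_\ell,j_\ell,t_\ell))$ depends only on $\bar h$ and on the order types of $\bar\imath$, $\bar\jmath$, and $\bar t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $N\ge r$. Take a member of $\CC$ with a rank-$K$ division $A_1<\dots<A_K$, $B_1<\dots<B_K$, where $K$ is large. For each $(i,j)$ choose a box that links $A_i$ to $B_j$, and denote its maps by $u_h(i,j,\cdot)$. By Theorem~\ref{thm:ramsey}, we can restrict $i$ and $j$ to large sets on which the data $R,f,a,b$ of the box do not depend on $(i,j)$. Then (a) and (b) hold. A second application, with three factors, gives (c) on $N$ values of each of $i,j,t$.

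There are finitely many possibilities for $R,f,a,b$ and the table of atomic types in (c), so one of them occurs for infinitely many $N$. Use this table to define equality and the relations of $\Sigma$ on the formal expressions $u_h(i,j,t)$ with $(i,j,t)\in\mathbb Q^3$. Any finitely many of these expressions are realized, with the prescribed relations, in one of the finite structures above. So the definition is consistent and gives the required $\mathbf M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We work in the structure $\mathbf M$ of Lemma~\ref{lem:array}.

\emph{Sorting the coordinates.} Fix $h\in[m]$, and compare $u_h(i,j,t)$ with $u_h(i',j',t')$ when $i<i'$ and $t<t'$. By (c), there is one outcome for $j<j'$ and one for $j>j'$. If either outcome is equality, then so is the other. To see this, take three triples with increasing first and third coordinates, and with second coordinates $1,3,2$ or $3,1,2$, respectively. In this case $u_h$ is constant, since any two triples can be compared with a third one that is larger in all coordinates. Otherwise, say that $h$ has \emph{kind $1$} if the two outcomes agree and \emph{kind $2$} if they differ.

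By (b), $a$ has kind $1$ and $b$ has kind $2$. As they are tied, the set $I$ of coordinates of kind $2$ does not split $f$. So there are $\bar t^0,\bar t^1\in(\mathbb Q\cap(0,1))^m$ that have the same order type on $I$ and the same order type outside $I$, with $f(\bar t^0)\ne f(\bar t^1)$.

\emph{The construction.} Let $P$ be a marked permutation. For $p\in P$, let $i_p,j_p\ge1$ be its ranks in $<_1$ and $<_2$, and put
\[
w_h(p)=u_h\bigl(i_p,\ j_p,\ i_p+t_h^{\eps(p)}\bigr).
\]
If $h$ has kind $1$ or $2$, then $w_h$ is strictly monotone with respect to $<_1$ or $<_2$, respectively, in a direction independent of $P$. Consider a tuple $(w_{h_1}(p_1),\dots,w_{h_\ell}(p_\ell))$ with $\ell\le r$.
\begin{enumerate}[label=(\arabic*)]
\item Its atomic type is determined by $\bar h$, the two order types of $\bar p$, and the marks of $\bar p$.
\item Switching a point $p$ does not change its atomic type, unless the coordinates $h_l$ with $p_l=p$ include one of kind $1$ and one of kind $2$.
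\end{enumerate}
Statement (1) follows from (c). For (2), rewrite each entry whose map $u_h$ is constant as $u_h(0,0,0)$. If the remaining coordinates used at $p$ are all in $I$, or all outside $I$, then switching $p$ preserves the order type of the third arguments, and (c) applies.

\emph{Repeated elements.} Suppose that $u_h$ is not constant and $w_h(p)=w_{h'}(q)$. If $p\ne q$, add a point $p'$ that has the mark of $p$ and is next to $p$ in both orders. In the enlarged permutation, (1) gives $w_h(p)=w_{h'}(q)=w_h(p')$, contradicting strict monotonicity. This also excludes that $u_{h'}$ is constant, since then $q$ could be taken to be a new point. So $p=q$. By (1), $w_h$ and $w_{h'}$ agree on all points with the mark of $p$, in every marked permutation. Therefore $h$ and $h'$ have the same kind, and by (2) they agree on all points.

Keep one coordinate from each group of coordinates that agree in this way, and let $S_i$ be the set of kept coordinates of kind $i$. Let $C$ be the set of values of the constant maps $u_h$. Then $S_1,S_2\ne\emptyset$ and $|C|+|S_1|+|S_2|\le m\le r$. Let $F(P)$ be the substructure of $\mathbf M$ induced by $C$ and the elements $w_h(p)$, where $w_h(p)$ is renamed $(h,p)$. It belongs to $\CC$. Conditions (P1) and (P3) follow from (1) and (2), and (P2) is the monotonicity of $w_h$. Finally, (P4) holds because, by (a), the truth value of $R(w_1(p),\dots,w_m(p))$ is $f(\bar t^{\eps(p)})$.
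\end{proof}

\section{Classes that contain a pattern}\label{sec:wild}

We show that a hereditary class containing a pattern interprets all graphs and has growth at least $\beta_r$. Both proofs use the same choice of pattern, which we describe first.

\subsection{Blocks and minimal patterns}

\begin{lemma}\label{lem:layout}
The strands of a pattern $F$ can be partitioned into \emph{blocks}, each contained in $S_1$ or in $S_2$, so that the following holds in every $F(P)$. For each block $B\subseteq S_i$, the set $B\times P$ is an interval, in which the \emph{segments} $B\times\{p\}$ appear one after another along $<_i$ or along its reverse. The direction of each block, the order of the strands within its segments, and the relative order of the blocks and constants depend only on $F$. In particular, the order of $F(P)$ does not depend on the marks.
\end{lemma}

\begin{proof}
By (P1) and (P3), for $p\ne q$ the comparison of $(h,p)$ with $(h',q)$ depends only on $h,h'$ and the two order types of $(p,q)$. Likewise, a constant compares in a fixed way with every other constant, and with all elements of a given strand. By (P1) we may add points to $P$ whenever convenient. Let $\prec_h$ be the order in which the strand $h$ lists the points, as given by (P2). Say that $h$ \emph{precedes} $h'$ if $(h,p)<(h',q)$ always holds.

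Suppose that $(h,p)<(h',q)$ for some $q\prec_hp$. We can add a point $p'\prec_hp$ in any of the four positions relative to $q$, and then $(h,p')<(h,p)<(h',q)$. So the inequality holds for all pairs of distinct points. It also holds for equal points, since $(h,p)<(h,p'')<(h',p)$ when $p\prec_hp''$. Thus $h$ precedes $h'$. Symmetrically, if $(h,p)>(h',q)$ for some $p\prec_hq$, then $h'$ precedes $h$. Hence neither strand precedes the other if and only if
\[
(h,p)<(h',q)\iff p\prec_hq\qquad\text{for all }p\ne q.
\]
In this case, exchanging $h$ and $h'$ shows that $\prec_h$ and $\prec_{h'}$ always coincide, so the two strands lie in the same $S_i$. This relation between strands is transitive, as one sees by inserting a point between $p$ and $q$. Take its classes as the blocks.

A constant or a strand outside a block cannot come entirely after one strand of the block and entirely before another, since the former strand would then precede the latter. So each $B\times P$ is an interval, and the displayed equivalence orders its segments. By (P3), the order within a segment does not depend on the mark.
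\end{proof}

We compare sets of integers of equal size lexicographically, as increasing lists. The \emph{position} $\pos(F)\subseteq[r]$ is the set of ranks of the elements of $S\times\{p\}$ within $C\cup(S\times\{p\})$. By Lemma~\ref{lem:layout}, it depends only on $F$. Among the patterns contained in a class $\CC$, call $F$ \emph{minimal} if it has the fewest strands and, subject to that, the least position.

\begin{lemma}\label{lem:minimal}
Let $F$ be a minimal pattern of a hereditary class $\CC$. Suppose that $p$ affects a set $Z$ in $F(P)$, where $|Z|\le r$. Then $S\times\{p\}\subseteq Z$, and the set of ranks of $S\times\{p\}$ within $Z$ is at least $\pos(F)$.
\end{lemma}

\begin{proof}
Let $S'=\{h\in S:(h,p)\in Z\}$ and $C'=Z\setminus(S\times\{p\})$. Then $|C'|+|S'|\le r$, and $S'$ meets both $S_1$ and $S_2$ by (P3). For a marked permutation $Q$, let $P[Q]$ be obtained from $P$ by replacing $p$ with a copy of $Q$ that forms an interval in both orders. Let $F'(Q)$ be the substructure of $F(P[Q])$ induced on $C'\cup(S'\times Q)$.

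Conditions (P1)--(P3) pass from $F$ to $F'$. For $q\in Q$, (P1) identifies the substructure on $C'\cup(S'\times\{q\})$ with $F(P)[Z]$, where $p$ is given the mark of $q$. So (P4) holds as well. Thus $F'$ is a pattern contained in $\CC$. Its position is the set of ranks of $S'\times\{p\}$ within $Z$, and both claims follow from the minimality of $F$.
\end{proof}

In the next two subsections, $\CC$ is a hereditary class containing a pattern, $F$ is a minimal one, $s=|S|$, and $c=|C|$.

\subsection{Interpreting all graphs}

\begin{theorem}\label{thm:interpret}
The class $\CC$ efficiently interprets the class of ordered matchings.
\end{theorem}

\begin{proof}
Let $w=2s$ and $L=3w+1$. Given a set $Q$ of $k\ge1$ points with two total orders, replace each point by a \emph{cluster} of $L$ points, numbered $0,\dots,3w$, that are consecutive and increasing in both orders. In each cluster, give mark $1$ to the points $w+1,w+3,\dots,2w-1$ and mark $0$ to the others. Call the result $P$. The structure $F(P)$ lies in $\CC$ and can be computed in polynomial time. We recover $Q$ from it.

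Let $\bar c$ list the constants, and let $\bar e(p)=((h,p))_{h\in S}$. The atomic type of $\bar c\,\bar e(p)$ depends only on the mark of $p$. Denote it by $\tau_0$ or $\tau_1$ accordingly. By (P4), $\tau_0\ne\tau_1$.

For a fixed integer $j$, let $x+j$ denote the element $j$ places after $x$, which is first-order definable. For a strand $h$ in a block $B\subseteq S_i$, let $\delta_h=|B|$ if $B$ is listed along $<_i$, and $\delta_h=-|B|$ otherwise. Within $B\times P$, adding $\delta_h$ keeps the strand of an element and replaces its point by the $<_i$-successor. For $\bar x=(x_h)_{h\in S}$, put $\bar x^t=(x_h+t\delta_h)_{h\in S}$.

For the moment, let parameters $\bar z$ name the constants and the two ends of each interval $B\times P$. Let $\theta(\bar x;\bar z)$ state that for $t=0,\dots,w$, each $x_h+t\delta_h$ exists and lies in the interval of the block of $h$, and that $\bar c\,\bar x^t$ has atomic type $\tau_{t\bmod2}$.

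\begin{claim}
The solutions of $\theta$ are exactly the tuples $\bar e(p)$ where $p$ is point number $w$ of a cluster.
\end{claim}

\begin{proof}[Proof of the claim]
These tuples are clearly solutions. Conversely, let $\bar x$ be a solution. As $t$ goes from $0$ to $w$, the point underlying $x_h+t\delta_h$ changes cluster at most once. Since $w>s$, there is a step from $t$ to $t+1$ in which none of these points changes cluster. In that step every point advances by one within its cluster, so both order types of the tuple of points are preserved. If all marks were $0$, then by (P1) the tuples $\bar c\,\bar x^t$ and $\bar c\,\bar x^{t+1}$ would have the same atomic type. In $F(P)$ they do not.

Resetting the marks to $0$ one at a time, we therefore find $t'\in\{t,t+1\}$ and a point $p$, marked $1$ in $P$, that at some stage affects the set of entries of $\bar c\,\bar x^{t'}$. By Lemma~\ref{lem:minimal}, the $s$ entries of $\bar x^{t'}$ are exactly the elements of $S\times\{p\}$. Their order is prescribed by $\tau_0$ and $\tau_1$, so $\bar x^{t'}=\bar e(p)$. The point $p$ is more than $w$ places from both ends of its cluster. Hence $\bar x^0,\dots,\bar x^w$ are the tuples $\bar e(p_0),\dots,\bar e(p_w)$ for consecutive points of this cluster. Their marks are $0,1,0,\dots,1,0$, which forces $p_0$ to be point number $w$.
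\end{proof}

We now eliminate the parameters. For $h\in B$, the $h$-entries of the solutions are spaced $L|B|$ apart in $B\times P$. The numbers $\alpha_h$ and $\alpha'_h$ of elements of this interval before the first entry and after the last depend only on $F$, and $\alpha_h+\alpha'_h+1=L|B|$. Let $\rho(\bar z)$ be a first-order formula stating that:
\begin{itemize}
\item the elements and intervals named by $\bar z$ partition the domain, in the order prescribed by Lemma~\ref{lem:layout};
\item $\theta(\cdot\,;\bar z)$ has a solution, and distinct solutions differ in every entry;
\item for each block $B$ and $h\in B$, the $h$-entries of the solutions are spaced $L|B|$ apart, with $\alpha_h$ elements of the named interval before the first and $\alpha'_h$ after the last.
\end{itemize}
The intended parameters satisfy $\rho$. If $\bar z$ satisfies $\rho$ and gives $k'$ solutions, then the interval named for $B$ has $k'L|B|$ elements. Counting the whole domain gives $c+k'Ls=c+kLs$. So $k'=k$, and $\bar z$ is the intended tuple.

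Fix $a\in S_1$ and $b\in S_2$. The interpretation keeps the $a$-entries and the $b$-entries of the solutions of $\exists\bar z\,(\rho(\bar z)\wedge\theta(\bar x;\bar z))$, keeps their order, and joins the two entries of each solution. The result is an ordered matching. One side lists $Q$ along $<_1$ and the other along $<_2$, up to reversals that depend only on $F$. Every ordered matching arises from some $Q$, which can be computed in polynomial time.
\end{proof}

\subsection{The lower bound on the growth}

Different placements of a pattern on $[n]$ may produce the same structure. So instead of constructing an injection into $\CC_n$, we bound $|\CC_n|$ from below by the rank of a matrix.

\begin{theorem}\label{thm:growth}
For every $n\ge1$ we have $|\CC_n|\ge\beta_r(n)$.
\end{theorem}

\begin{proof}
There are at least two blocks. Let $B$ and $B'$ be the first and the second in the order, and let $\gamma$ be the number of constants between them.

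\emph{Configurations.} For $1\le k\le n/r$, a \emph{configuration $o$ with $k$ points} consists of a $k$-element set $P$ with two total orders, taken up to isomorphism, and a list of $2k+1$ non-negative integers with sum $n-c-sk$. Since $c+sk\le rk$, there are at least $\binom{n-rk+2k}{2k}k!$ of them. We add one configuration with no points. In total there are at least $\beta_r(n)$ configurations.

Let $o$ have $k\ge1$ points, and choose marks for them. Start from $F(P)$, and insert the listed numbers of extra elements at the following $2k+1$ places: at the beginning of block $B$, and immediately after each segment of $B$ and of $B'$. To insert an element into a block, add a new point $q$ with mark $0$ at the appropriate place in the order governing that block, and keep just one element $(h,q)$, with $h$ in the block. We make these choices once for $o$, independently of the marks. Since $\CC$ is hereditary, the result is a member of $\CC$. Identify its domain with $[n]$.

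Let $T_1,\dots,T_k\subseteq[n]$ be the sets $S\times\{p\}$ for the original points $p\in P$, listed by increasing minimum. Let $C_o\subseteq[n]$ be the set of constants, and put $Z_i=C_o\cup T_i$. These sets do not depend on the marks. For $\eps\in\{0,1\}^k$, let $\A_o^\eps\in\CC_n$ be the structure in which the point of $T_i$ has mark $\eps_i$. For the configuration with no points, $\eps$ is the empty tuple and $\A_o^\eps$ is any fixed member of $\CC_n$.

Each $\min T_i$ lies in block $B$. Block $B'$ begins with an element of some $T_i$, so the last element of block $B$ is
\begin{equation}\label{eq:end}
e(o)=\min_{i\le k}\bigl(\text{the $(|B|+1)$-st element of $T_i$}\bigr)-\gamma-1.
\end{equation}
The list $(T_1,\dots,T_k)$ determines $o$. Indeed, the $j$-th elements of the sets $T_i$ all belong to the same, known strand, so the list gives both orders on $P$. The $2k+1$ places are separated by elements of the sets $T_i$, so it also gives the numbers of inserted elements. Order the configurations lexicographically by the lists $(T_1,\dots,T_k,\infty)$, where $\infty$ is larger than every set.

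\emph{The matrix.} For $\A\in\CC_n$, let $\mu_o(\A)=1$ if $\A[Z_i]=\A_o^{\bar0}[Z_i]$ for all $i\le k$, and $\mu_o(\A)=0$ otherwise. For configurations $o,o'$, where $o'$ has $k'$ points, put
\[
M(o,o')=\sum_{\eps\in\{0,1\}^{k'}}(-1)^{\eps_1+\dots+\eps_{k'}}\,\mu_o(\A_{o'}^\eps).
\]
Every column of $M$ is a linear combination of the vectors $(\mu_o(\A))_o$ for $\A\in\CC_n$. So $M$ has rank at most $|\CC_n|$ over $\mathbb Q$. It suffices to show that $M$ is triangular with ones on the diagonal.

By (P3), $\A_o^\eps[Z_i]$ depends only on $\eps_i$, and by (P4) it changes with $\eps_i$. So $\mu_o(\A_o^\eps)=1$ exactly when $\eps=\bar0$, and $M(o,o)=1$.

Now let $o\ne o'$ and $M(o,o')\ne0$. Denote the sets of $o'$ by $T'_1,\dots,T'_{k'}$, and let $j$ be the first index at which the two lists differ. We show that $o'$ has the larger entry there. This is clear if that entry is $\infty$, so assume $j\le k'$. If $\mu_o(\A_{o'}^\eps)$ did not depend on $\eps_j$, the terms of $M(o,o')$ would cancel in pairs. Hence, for some marks, the $j$-th point of $o'$ affects one of the sets $Z_i$ of $o$. The set of ranks of $T_i$ within $Z_i$ is $\pos(F)$, so Lemma~\ref{lem:minimal} gives
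\[
T'_j\subseteq Z_i\qquad\text{and}\qquad T'_j\ge T_i.
\]
If $i\ge j$, then $T'_j\ge T_i\ge T_j$, and we are done since $T'_j\ne T_j$.

Suppose that $i<j$. Then $T'_j$ is disjoint from $T'_i=T_i$, so $z=\min T'_j$ belongs to $C_o$. As $z>\min T_i$ and block $B$ is an interval without constants, $z>e(o)$. If $j\le k$, then $\min T_j\le e(o)<z$, and again $T'_j>T_j$. Otherwise $j=k+1$, so $T_1,\dots,T_k$ all occur in the list of $o'$. Then~\eqref{eq:end} gives $e(o')\le e(o)<z$. This is impossible, because $z$ lies in block $B$ of $o'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\CC$ has bounded grid rank, which is (ii). Theorem~\ref{thm:decompose} gives (i). By Theorem~\ref{thm:algo}, each $\A\in\CC_n$ is isomorphic to $\mathsf I(\B)$, where $\B$ has $O(n)$ elements and belongs to a fixed class of binary structures of bounded twin-width. Then (iv) and (iii) follow from Theorem~\ref{thm:known}(a) and (b). For (v), compute $\B$ with its contraction sequence, translate the input sentence through $\mathsf I$, and apply Theorem~\ref{thm:known}(c).

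Suppose instead that $\CC$ has unbounded grid rank. Lemma~\ref{lem:certificate} gives (i'), Theorem~\ref{thm:pattern} gives (ii'), and Theorem~\ref{thm:growth} gives (iii'). Theorem~\ref{thm:interpret} and Lemma~\ref{lem:matchings} give (iv') and (v'). The last assertion of the theorem is Proposition~\ref{prop:tight} below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
A class transduces its hereditary closure, since a unary relation can select the elements to keep. So the hereditary closure of a monadically dependent class is monadically dependent, and Theorems~\ref{thm:main} and~\ref{thm:algo} apply to it. The converse follows from Theorem~\ref{thm:known}(a).
\end{proof}

\subsection{Optimality}\label{sec:optimal}

In an ordered $r$-uniform hypergraph, call the last vertex of an edge its \emph{tip}, and the set of the other $r-1$ vertices its \emph{base}. Let $\HH_r$ be the class of those hypergraphs in which the edges are pairwise disjoint, every base is an interval, and every base precedes every tip. As for any relational structure, deleting a vertex deletes the edges that contain it. The class $\HH_r$ is therefore hereditary.

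\begin{proposition}\label{prop:tight}
The class $\HH_r$ has growth exactly $\beta_r(n)$.
\end{proposition}

\begin{proof}
Take a member with $n$ vertices and $k$ edges, and contract each base to one vertex. This leaves $n-(r-2)k$ vertices. The member is determined by the $2k$ of them that are covered, of which the first $k$ are the bases, and by a bijection from the bases to the tips. Every such choice occurs exactly once.
\end{proof}

The next proposition shows that Theorem~\ref{thm:main} has no analogue for unbounded arity, even with a smaller gap.

\begin{proposition}\label{prop:nogap}
Let $b$ be a non-decreasing, unbounded function on the positive integers, with positive integer values. There is a hereditary class of ordered hypergraphs whose growth is at most $(4b(n))^n$ for all $n$, but is not $2^{O(n)}$.
\end{proposition}

\begin{proof}
Take the members of $\HH_r$ with at most $b(r)^r$ edges, for all $r\ge2$. If such a member has $n$ vertices and $k\ge1$ edges, then $r\le n$ and $k!\le b(r)^{rk}\le b(n)^n$. By the count in Proposition~\ref{prop:tight}, the growth is at most $n\,2^nb(n)^n\le(4b(n))^n$. On the other hand, for $k=b(r)^r$ and $n=rk$ there are at least $k!\ge(k/\mathrm e)^k\ge(b(r)/\mathrm e)^n$ members with $n$ vertices, and $b(r)$ is unbounded.
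\end{proof}

Balogh, Bollob\'as, and Morris~\cite{BBM} use a different notion of heredity. Their hypergraphs have edges of any size at least two, and the hypergraph induced on a set $U$ consists of the traces $e\cap U$ of size at least two. Their Conjecture~1 states that every class closed under this operation has growth $2^{O(n)}$, or growth at least $\beta_2(n)$ for all $n$.

\begin{corollary}
Conjecture~1 of~\cite{BBM} is false. Moreover, Proposition~\ref{prop:nogap} also holds for classes closed under traces.
\end{corollary}

\begin{proof}
For $H\in\bigcup_r\HH_r$, let $H^*$ be the hypergraph on the same ordered set whose edges are the sets of size at least two that contain no edge of $H$. The trace of $H^*$ on $U$ is $(H[U])^*$. The edges of $H$ are the minimal sets of size at least two that are not edges of $H^*$, so $H\mapsto H^*$ is injective. This map therefore turns every hereditary subclass of $\bigcup_r\HH_r$ into a class closed under traces with the same growth. Applied to $\HH_3$, it gives growth $n^{n/3+o(n)}$, which is superexponential and eventually smaller than $\beta_2(n)$. Applied to the class in Proposition~\ref{prop:nogap}, it gives the second statement.
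\end{proof}

\end{document}
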